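# Exact entanglement growth laws in long-range random Clifford circuits with a conserved charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of U(1)-symmetric Clifford circuits, in which gates of range $r$ occur with probability $\propto r^{-\alpha}$, have suggested that entanglement follows charge transport as $S(t)\propto t^{1/z}$. We determine the leading asymptotics of $S(t)$ in one dimension, rigorously and with its prefactor, for every $\alpha>1$. For $\alpha\ge3$ the entropy is asymptotic to the mean span of a single random walk. A logarithmic correction occurs at $\alpha=3$, but not in short-range circuits, contrary to recent predictions. For $2<\alpha<3$ a second term of the same order appears, given by the matching number of a subcritical random graph. For $\alpha\le2$ the law $t^{1/z}$ fails, and each long gate across the cut contributes $5/4$ of a bit on average.

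*Introduction.—* A conserved charge limits the growth of higher Rényi entropies [1]. For diffusive circuits, Huang proved the upper bound $O(\sqrt{t\ln t})$ [2]. Žnidarič observed $\sqrt t$ growth in Clifford circuits and suggested the law $t^{1/z}$ for a general transport exponent $z$ [3]. Richter, Lunt and Pal tested this in long-range Clifford circuits, where $z=\min(2,\alpha-1)$, and inferred $S(t)\propto t^{1/z}$ from simulated saturation times [4]. The rare-region argument behind this law bounds the entropy only from above.

Later work has left even the diffusive case unsettled. Han and Chen reported $\sqrt{t\ln t}$ growth in automaton circuits, including one made of SWAP and CZ gates [5]. Yamashika, Ares and Calabrese derived the same form for brickwork U(1) Clifford circuits from an approximate two-species description [6]. A variational theory exists for generic noisy dynamics [7]. We know of no proof of the growth law for the Clifford models.

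In this Letter we prove the following asymptotics for the circuits of Ref. [4].

| Range | Leading behavior of $S(t)$, in bits |
|---|---|
| $\alpha>3$ | $4\sqrt{Dt/\pi}$ |
| $\alpha=3$ | $2\sqrt{t\ln t/(\pi\zeta(3))}$ |
| $2<\alpha<3$ | $\left[\frac{2z}{\pi}\Gamma(1-1/z)+\kappa_z\right](Dt)^{1/z}$ |
| $\alpha=2$ | $\frac{5}{4\zeta(2)}\,t\ln(L/t)$ |
| $1<\alpha<2$ | $\frac54\,\frac{2^{\alpha-1}-1}{(\alpha-1)(2-\alpha)\zeta(\alpha)}\,tL^{2-\alpha}$ |

Here $D$ is the transport coefficient, and $\kappa_z>0$ is given by Eq. (6). The first three lines concern the infinite chain, and the last two hold for $1\ll t\ll L^{\alpha-1}$. The technical proofs are in the supplemental material.

*Clifford circuits with symmetry.—* Place qubits on the sites $1-L/2,\dots,L/2$. Each pair $\{x,y\}$ receives gates at the times of an independent Poisson process of rate $p(x-y)$, where
$$p(r)=|r|^{-\alpha}/\zeta(\alpha).$$
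This is the continuous-time form of the model of Ref. [4], with one gate per site and unit time. The value $\alpha=\infty$ stands for nearest-neighbor gates.

Each gate is uniform among the 64 two-qubit Clifford gates that conserve the total $Z$. These are [4,8]
$$\mathrm{SWAP}^{\sigma}\,\mathrm{CZ}^{\tau}\,(P^j\otimes P^k),\qquad \sigma,\tau\in\{0,1\},\quad j,k\in\mathbb Z_4,$$
with $P=\mathrm{diag}(1,i)$. Thus $\sigma$ and $\tau$ are independent fair bits. The initial state is $|{\rightarrow}\rangle^{\otimes L}$, and $S(t)$ is the entropy across the cut between sites $0$ and $1$. All Rényi entropies coincide.

Following each qubit through the swaps defines a *worldline*. We label it by its site at the final time $t$, and measure time $s\in[0,t]$ backward from there. Worldline $i$ then has position $x_i(s)$ with $x_i(0)=i$. Set
$$a_i=\max_s x_i(s),\qquad b_i=\min_s x_i(s),\qquad M=a_0 .$$
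For $\alpha>2$ we let $L\to\infty$ at fixed $t$. Only finitely many gates then straddle any cut, and we can work on $\mathbb Z$.

*Hydrodynamics.—* A $Z$ operator rides on its worldline. The averaged profile $\langle Z_x(t)\rangle$ is therefore the transition probability of a walk that jumps by $\pm r$ at rate $p(r)/2$ each [4]. Its characteristic exponent is $\psi(k)=\sum_{r\ge1}p(r)(1-\cos kr)$. For $\alpha\neq3$ we have $\psi(k)\sim D|k|^z$ as $k\to0$, with
$$D=\frac{\zeta(\alpha-2)}{2\zeta(\alpha)}\quad(\alpha>3),\qquad D=\frac{\pi}{2\zeta(\alpha)\Gamma(1+z)\sin(\pi z/2)}\quad(\alpha<3).$$
At $\alpha=3$, $\psi(k)\sim k^2\ln(1/|k|)/(2\zeta(3))$. Define the transport length
$$\ell=(Dt)^{1/z}\quad(\alpha\ne3),\qquad \ell=\sqrt{t\ln t/(4\zeta(3))}\quad(\alpha=3).\tag{1}$$
Then $t\psi(q/\ell)\to|q|^z$. The rescaled path $\xi_i(s)=x_i(st)/\ell$, $s\in[0,1]$, converges in the Skorokhod topology to the symmetric stable process with exponent $|q|^z$. Let $\mu$ be the path measure of this process when the starting point is distributed by Lebesgue measure.

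Translation invariance gives a *counting rule*. For each site $x$, the mean number of worldlines with $a_i=x$ is one. If a shift-invariant property of the path is also required, the mean number equals the probability of that property. The same holds for $b_i$.

**Lemma 1.** Let $\alpha>2$ and $t\to\infty$.

(a) Let $F$ be bounded and $\mu$-a.e. continuous, and let it vanish unless $\sup\xi$ or $\inf\xi$ lies in a fixed bounded interval. Then $\ell^{-1}\sum_iF(\xi_i)\to\int F\,d\mu$ in $L^1$.

(b) $M/\ell$ is uniformly integrable, and $2\mathbb EM/\ell\to\frac{2z}{\pi}\Gamma(1-1/z)$.

(c) For each $\theta>0$,
$$\lim_{\eta\to0}\limsup_{t\to\infty}\max_{0<|i-j|\le\eta\ell}\mathbb P(i,j\text{ share no gate during }[0,\theta t])=0 .$$

*Operator spreading.—* Up to phase gates, an $X$ operator stays on its worldline and gains a factor $Z$ from each partner in a CZ gate, as also used in Ref. [6]. The final stabilizers are thus $X_i\prod_jZ_j^{G_{ij}}$, where $G_{ij}$ is the parity of the number of CZ gates between worldlines $i$ and $j$. This is a graph state, so [9]
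$$S=\operatorname{rank}G[\,i\le0,\ j\ge1\,].\tag{2}$$
The brackets list the rows and columns kept, and all ranks are over $\mathbb F_2$. Given the locations and swap bits of all gates, the entries $G_{ij}$ with $i<j$ are independent. Each is a fair bit if $i$ and $j$ share a gate, and zero otherwise.

Let $N$ be the number of worldlines that visit both sides of the cut. Its mean is $2\mathbb EM$, the mean span of one walk. Define
$$R(x,y)=\operatorname{rank}G[\,a_i\le x,\ b_j>y\,].$$
Deleting the $N$ crossing worldlines from Eq. (2) gives
$$S\le N+R(0,0).\tag{3}$$

The rank $R(0,0)$ belongs to the *confined block*, formed by worldlines that stay on opposite sides of the cut. These interact only through gates that straddle the cut without swapping. To describe the block for $1<z<2$, let $\Omega$ be the set of paths with $\inf\xi>0$. Let $K$ be the integral operator on $L^2(\Omega,\mu)$ with kernel
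$$K(\xi,\xi')=c_z\int_0^1\frac{ds}{[\xi(s)+\xi'(s)]^{1+z}},\qquad c_z=\frac{\Gamma(1+z)\sin(\pi z/2)}{2\pi}.\tag{4}$$
We prove that $\|K\|<1$, and that
$$\varphi=e^{-K\varphi}\tag{5}$$
has a unique solution $\varphi:\Omega\to[0,1]$. Put $\kappa_2=0$ and
$$\kappa_z=\int_\Omega(2-2\varphi+\varphi\ln\varphi)\,d\mu\qquad(1<z<2).\tag{6}$$
This is an inhomogeneous version of the Karp–Sipser formula [10,11]. It satisfies $0<\kappa_z\le\frac{2z}{z-1}(c_z/2z)^{1/z}$.

**Lemma 2.** Let $\alpha>2$. Restrict the rows and columns of the confined block to worldlines whose rescaled paths lie in two fixed sets with $\mu$-null boundaries. The rank divided by $\ell$ converges in $L^1$ to a constant. Without restriction, the constant is $\kappa_z$.

*Entanglement dynamics.—* Our first result is that the bound (3) is asymptotically attained.

**Theorem 1.** For $2<\alpha\le\infty$, as $t\to\infty$,
$$\frac{S(t)}{\ell}\longrightarrow\frac{2z}{\pi}\,\Gamma\!\left(1-\frac1z\right)+\kappa_z\qquad\text{in }L^1.$$

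The mechanism is a mirror pairing. Reflect a path about a point that it visits close to its maximum. The image is equally likely, and it meets the original close to its own minimum. Rows can therefore be paired with columns that they only just reach, and each pair supplies a random entry of $G$. The next lemma makes this precise. Write $g(u)=\mathbb ER(u,0)$, so that $\mathbb ER(x,y)=g(x-y)$.

**Lemma 3.** For $\alpha>2$, fixed $c>0$ and $y=\lceil c\ell\rceil$,
$$g(2y)\ge g(0)+2y-o(\ell).$$

*Proof of Theorem 1.* From $G[a_i\le y,\,b_j>-y]$, delete the rows with $i\ge1$ and the columns with $j\le0$. What remains is a submatrix of the one in Eq. (2). On average $\mathbb E(y-M)_+$ rows are deleted, and as many columns. Hence
$$\mathbb ES\ge g(2y)-2\mathbb E(y-M)_+\ge g(0)+2\mathbb E\min(M,y)-o(\ell).$$
Let $c\to\infty$ and use Lemma 1(b). The variable $N+R(0,0)-S$, which is nonnegative by Eq. (3), then has mean $o(\ell)$. Lemma 1(a,b) gives the $L^1$ limit of $N/\ell$, and Lemma 2 gives that of $R(0,0)/\ell$. ∎

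For $\alpha\ge3$ the theorem links entanglement to transport without any free parameter:
$$S(t)\sim2\sum_x|x|\,\langle Z_x(t)\rangle .$$
At $\alpha=3$ it fixes the logarithmic factor as $(\ln t)^{1/2}$. The fits in Ref. [4] considered both this power and $2/3$.

The proof also covers the brickwork circuit of Ref. [6], which has two layers per time step. Let each site start independently in $|{\rightarrow}\rangle$ with probability $\nu$, and in $|{\uparrow}\rangle$ otherwise. Then
$$S(t)/\sqrt t\longrightarrow4\nu/\sqrt\pi\qquad\text{in }L^1.\tag{7}$$
The expression $-\sqrt{2t\ln t}\,\log_2(1-\nu/2)$ obtained in Ref. [6] is therefore not the true asymptotics.

For $\alpha\le2$ the mean span of the walk on $\mathbb Z$ is infinite, and the system size enters. Define
$$\Phi=\frac{2^{\alpha-1}-1}{(\alpha-1)(2-\alpha)\zeta(\alpha)}\,L^{2-\alpha}\quad(\alpha<2),\qquad \Phi=\frac{\ln(L/t)}{\zeta(2)}\quad(\alpha=2).$$

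**Theorem 2.** Let $1<\alpha\le2$, and let $t,L\to\infty$ with $t/L^{\alpha-1}\to0$. Then $S(t)/(t\Phi)\to5/4$ in $L^1$.

Here $\Phi$ is the rate of long gates across the cut. Half of them swap and contribute two bits. A quarter apply CZ without swapping and contribute one bit. The growth law extrapolates to $S\sim L$ at $t\sim L^z$, in line with the saturation times of Ref. [4]. Those times do not imply $S\propto t^{1/z}$, however, because the slope depends on $L$.

Theorem 2 also quantifies the observation that the symmetry matters little at small $\alpha$ [4]. Of the $11520$ unrestricted two-qubit Clifford gates, $576$ are local and $5184$ need one CNOT. The remaining $5760$ add at most two bits. A gate across the cut thus adds at most $29/20$ bits on average. For $\alpha<2$ and $1\ll t\ll L^z$, the symmetric circuit asymptotically produces at least $25/29$ of the mean entropy of the unrestricted one.

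*Conclusion.—* For $\alpha>2$, the entropy is asymptotically the number of worldlines that cross the cut, plus the matching number of a random forest of long gates. The second term matters only for $2<\alpha<3$. For $\alpha\le2$, long gates alone determine the growth. The proofs use the Clifford structure and one spatial dimension, and they do not describe saturation. The amplitudes in higher dimensions, and the corresponding laws for generic gates, remain to be determined.

## Supplemental material

Throughout, $C$ denotes constants independent of $t$ and $L$.

### A. Hydrodynamics of worldlines: proof of Lemma 1

On $[-\pi,\pi]$, $\psi(k)$ is comparable to $|k|^z$ if $\alpha\ne3$, and to $k^2\ln(2\pi/|k|)$ if $\alpha=3$. Put $z'=z$ in the first case and $z'=3/2$ in the second. Then $z'>1$, and
$$t\psi(q/\ell)\le C|q|^{z'}\ \ (|q|\le1),\qquad t\psi(q/\ell)\ge|q|^{z'}/C\ \ (1\le|q|\le\pi\ell).\tag{S1}$$

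*Part (b).* Lévy's maximal inequality and the truncation inequality for characteristic functions give, for $x\ge2$,
$$\mathbb P(M\ge x\ell)\le C\sup_{|q|\le2/x}t\psi(q/\ell)\le Cx^{-z'}.$$
This proves uniform integrability. For the limit process started at $0$, Spitzer's formula [12] gives
$$\mathbb E\sup\xi=\int_0^1\mathbb E\,\xi(s)_+\,\frac{ds}{s}=z\,\mathbb E\,\xi(1)_+ .$$
It remains to set $\gamma=1$ in the standard moment formula
$$\mathbb E\,\xi(1)_+^{\gamma}=\pi^{-1}\Gamma(\gamma)\,\Gamma(1-\gamma/z)\sin(\pi\gamma/2),\qquad 0<\gamma<z.\tag{S2}$$

*Part (a).* We first show that two worldlines become independent. Their generator differs from that of two independent walks only through swaps on their own pair of sites. On the function $e^{ikx+ik'y}$, the difference is
$$-\tfrac12p(x-y)\,(e^{ikx}-e^{iky})(e^{ik'x}-e^{ik'y}).$$
Let $\Delta_s$ be their separation. By Duhamel's formula, the joint characteristic function of their increments over a time $T\le t$ differs from $e^{-T[\psi(k)+\psi(k')]}$ by at most
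$$\tfrac12|kk'|\int_0^t\mathbb E\big[\Delta_s^2\,p(\Delta_s)\big]\,ds.\tag{S3}$$

The separation is an irreducible Markov chain with symmetric rates on the infinite set $\mathbb Z\setminus\{0\}$. Its transition probabilities therefore satisfy $q_s(d,e)\le q_s(e,e)^{1/2}\to0$ for each $e$, uniformly in $d$. Also $r^2p(r)\to0$, and $t/\ell^2$ is bounded. Thus (S3) tends to zero for $k,k'=O(1/\ell)$, uniformly in the starting sites.

The Markov property now gives asymptotically independent finite-dimensional distributions. Tightness follows from that of each path.

Restrict the sum in (a) to $|i|\le c\ell$. The first two moments of the restricted sum, divided by $\ell$, converge to the restricted integral and its square. By the counting rule and part (b), the omitted terms have mean $\ell\,o_c(1)$, where $o_c(1)\to0$ as $c\to\infty$. This proves (a).

*Part (c).* Until their first common gate, the separation of two worldlines jumps by $r$ at rate $p(r)$, for every $r\ne-\Delta$. The common gate occurs at rate $p(\Delta)$. Its time therefore has exactly the law of the hitting time of $0$ for a walk with exponent $2\psi$.

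Let $U(x)$ be the mean time that this walk spends at $0$ during $[0,\theta t]$ when started at $x$. By the strong Markov property, the hitting probability is at least $U(x)/U(0)$. Moreover,
$$\frac{\ell}{t}U(x)=\int_{|q|\le\pi\ell}\frac{dq}{2\pi}\,\cos\frac{qx}{\ell}\;\frac{1-e^{-2\theta t\psi(q/\ell)}}{2t\psi(q/\ell)} .$$
By (S1) and dominated convergence, the right side converges, uniformly in $x$, to a continuous function of $x/\ell$ that is positive at $0$. This proves (c). ∎

### B. The confined block: proof of Lemma 2

**The operator $K$ is a contraction.** Let $1<z<2$. Let $h(s,u)$ be the probability that the stable process started at $u>0$ stays positive until time $s$. The function $u^{z/2}$ is invariant for the process killed on leaving the half-line [13].

Survival and $(\xi(s)-u)_+^{z/2}$ both increase with the independent increments of the process. Harris's inequality, applied on a time grid that is then refined, gives
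$$u^{z/2}=\mathbb E_u\big[\xi(s)^{z/2};\text{survival}\big]\ge h(s,u)\,m_z\sqrt s .$$
By (S2), $m_z=\Gamma(z/2)\sin(\pi z/4)/\sqrt\pi$. Bounds of this form are known for general Lévy processes [14], but we need this particular constant.

By time reversal, $\xi(s)$ has the following density under $\mu$ restricted to $\Omega$:
$$\rho_s(u)=h(s,u)\,h(1-s,u)\le\frac{u^z}{m_z^2\sqrt{s(1-s)}} .$$
For nonnegative $f\in L^2(\Omega,\mu)$, let $f_s(u)$ be its conditional mean given $\xi(s)=u$. Then $\|f_s\sqrt{\rho_s}\|_{L^2(du)}\le\|f\|$, and
$$\langle f,Kf'\rangle=c_z\int_0^1ds\iint\frac{f_s(u)\rho_s(u)\,f'_s(v)\rho_s(v)}{(u+v)^{1+z}}\,du\,dv .$$
The kernel $(uv)^{z/2}(u+v)^{-1-z}$ is homogeneous of degree $-1$. Its norm on $L^2(0,\infty)$ is $\Gamma(\frac{1+z}2)^2/\Gamma(1+z)$, by Hilbert's inequality for homogeneous kernels [15]. Since $\int_0^1ds/\sqrt{s(1-s)}=\pi$, we obtain
$$\|K\|\le\pi\cot\frac{\pi z}{4}\;\frac{\Gamma(\frac{1+z}{2})^2}{\Gamma(\frac z2)^2}.$$
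The right side equals $1$ at $z=1$. Its logarithmic derivative on $(1,2)$ is
$$-\frac{\pi}{2\sin(\pi z/2)}+\frac{\Gamma'}{\Gamma}\Big(\frac{1+z}2\Big)-\frac{\Gamma'}{\Gamma}\Big(\frac z2\Big)\le-\frac\pi2+2\ln2<0 .$$
Hence $\|K\|<1$.

**The limiting trees.** Write $\beta=\inf\xi$. Under $\mu$ it is distributed by Lebesgue measure, and $K(\xi,\xi')\le c_z(\beta+\beta')^{-1-z}$. Therefore $K1\le c_z\beta^{-z}/z$. Both $1_{\beta\le1}$ and $K1_{\beta>1}$ are in $L^2$, so $K1\in L^2$.

Consider the branching process in which the children of $\xi$ form a Poisson process of intensity $K(\xi,\xi')\mu(d\xi')$. Its mean progeny $\sum_{n\ge1}K^n1$ is in $L^2$. The tree is thus almost surely finite for almost every root.

Call a vertex of a finite tree *free* if some maximum matching misses it. The root is free exactly when no child is free in its own subtree. The probability that the root is free therefore solves Eq. (5).

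Any solution has $0\le1-\varphi\le K1$, and two solutions obey $|\varphi-\varphi'|\le K|\varphi-\varphi'|$. Since $\|K\|<1$, the solution is unique. With $d=K\varphi$, the integrand in Eq. (6) is
$$2-(2+d)e^{-d}\in\big(0,\min(2,d)\big].$$
Inserting $d\le c_z\beta^{-z}/z$ gives the stated bounds on $\kappa_z$.

**Truncation.** Fix $\epsilon>0$. Delete the rows with $a_i>-\epsilon\ell$ and the columns with $b_j\le\epsilon\ell$. By the counting rule, this changes the rank by at most $2\epsilon\ell+2$ on average.

Every remaining nonzero entry requires a gate of range above $2\epsilon\ell$ across the cut. The mean number of such gates is at most $Ct(\epsilon\ell)^{2-\alpha}$, and is zero for $\alpha=\infty$. For $\alpha\ge3$ this is $o(\ell)$, which proves the lemma with constant $0$.

For $2<\alpha<3$, also delete the rows with $a_i<-\ell/\epsilon$ and the columns with $b_j>\ell/\epsilon$. Their entries require gates of range above $\ell/\epsilon$, so the mean cost is $O(\epsilon^{z-1}\ell)$. After reflecting the rows, all retained paths satisfy $\epsilon\le\beta\le1/\epsilon$. This set has finite measure, and $K$ is bounded and continuous on it.

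**Convergence.** Condition on the swapping gates. None of them joins a retained row to a retained column. The non-swapping CZ gates form an independent Poisson process, so the entries are independent, with
$$\mathbb P(G_{ij}=1)=\tfrac12\big(1-e^{-2\lambda_{ij}}\big),\qquad\lambda_{ij}=\frac14\int_0^tp\big(x_j(s)-x_i(s)\big)\,ds=\frac{K(-\xi_i,\xi_j)}{\ell}.$$
This is a bipartite inhomogeneous random graph [16], whose type distribution converges by Lemma 1(a).

Fix a finite tree. The conditional mean number of components isomorphic to it is a sum over tuples of vertices. Up to a factor $1+o(1)$, each term has a factor $K/\ell$ for each edge and a factor $e^{-\text{mean degree}}$ for each vertex. After division by $\ell$, this sum converges in probability to the corresponding quantity for the branching process, restricted to the retained types.

That process is finite. Hence trees of bounded size contain all but an arbitrarily small fraction of the vertices. On a forest the rank equals the matching number, because each minor has at most one nonzero term. The conditional mean rank divided by $\ell$ therefore converges in probability to a constant.

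Changing one entry changes the rank by at most one, so the conditional variance is $O(\ell)$ by the Efron–Stein inequality. The rank is bounded by the number of retained rows, so Lemma 1(a) upgrades the convergence to $L^1$. Letting $\epsilon\to0$ proves the first assertion.

**The constant.** Call an edge *forced* if it belongs to every maximum matching. In a forest,
$$\text{matching number}=\#\{\text{non-free vertices}\}-\#\{\text{forced edges}\}.$$
To see this, fix a maximum matching. It covers all non-free vertices, and by König's theorem each of its edges contains at least one. A forced edge contains two. An unforced edge lies on an even alternating path, and switching along part of that path frees one of its endpoints.

An edge is forced exactly when both endpoints are free after its removal. In the unrestricted problem with cutoff $\epsilon$, let $\varphi_\epsilon$ be the probability that the root is free. The two counts, divided by $\ell$, tend to
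$$2\int(1-\varphi_\epsilon)\,d\mu\qquad\text{and}\qquad\langle\varphi_\epsilon,K\varphi_\epsilon\rangle=-\int\varphi_\epsilon\ln\varphi_\epsilon\,d\mu,$$
with integrals over the retained types. Since the full tree is finite, $\varphi_\epsilon\to\varphi$ almost everywhere. The bound $\min(2,c_z\beta^{-z}/z)$ on the integrand gives Eq. (6) by dominated convergence. ∎

### C. Two facts about ranks

The first fact is the standard rank-profile elimination [17]. It is related to the clipped gauge for stabilizer states [18].

**Lemma S1.** Take a finite matrix and a set $\mathcal Y$ of positions that is closed under moving up or left. There is a set of pivots in $\mathcal Y$, at most one per row and column, with the following properties.

1. The pivots depend only on the entries in $\mathcal Y$.
2. The pivot rows and pivot columns form an invertible submatrix.
3. Every upper-left rectangle inside $\mathcal Y$ has rank equal to the number of pivots it contains.

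*Proof.* Take the first unused row with a nonzero entry in $\mathcal Y$, and make its first such entry a pivot. Clear the pivot's column by adding its row to later rows. Clear its row by adding its column to later columns. Repeat.

Entries in $\mathcal Y$ are updated from entries in $\mathcal Y$ only. The operations preserve the ranks of upper-left rectangles. They also preserve the rank of the pivot submatrix, since only pivot rows and columns are added. At the end, the pivots are the only nonzero entries in $\mathcal Y$ and in that submatrix. ∎

**Lemma S2.** Suppose a matrix contains an invertible submatrix $Q$ and finitely many blocks, which share no row or column with each other or with $Q$. All entries outside the blocks are fixed. Inside the blocks, each entry is either fixed or an independent fair bit. Then the mean rank is at least $\operatorname{rank}Q$ plus a sum of contributions from the blocks:

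- An $A\times B$ block with at most $Y$ fixed entries contributes at least $\min(A,B)-\sqrt Y-2$.
- A $1\times k$ or $k\times1$ block without fixed entries contributes $1-2^{-k}$.

*Proof.* Reveal the blocks in turn. The Schur complement of $Q$ on the current block equals that block plus a matrix that is already known. Its random entries are thus still independent fair bits. Enlarge $Q$ by a maximal invertible submatrix of this complement, and continue.

The second contribution is immediate. For the first, at least $A-\sqrt Y$ rows have at least $B-\sqrt Y$ random entries. The $j$th such row lies in the span of the preceding ones with probability at most $2^{j-1-B+\sqrt Y}$. These probabilities sum to at most $1$ over $j\le\min(A,B)-\sqrt Y$. ∎

### D. Mirror pairing: proof of Lemma 3

The rank gained by adding rows can only increase when more columns are present. Hence $R(x+1,y)-R(x,y)$ is nonincreasing in $y$, and $g$ is convex. It therefore suffices to show that $[g(u)-g(0)]/u$ can be brought arbitrarily close to $1$ with some $u\le2y$.

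Fix a small $\delta>0$ and integers $m,n$. Put $v=\lfloor\delta\ell/n\rfloor$ and $u=nv$, and write $[x]=\lceil x/v\rceil$ for the cell containing $x$. We study the matrix $G[a_i\le u,\,b_j>0]$, in which only finitely many entries can be nonzero.

**Levels and tags.** Row $i$ has *level* $[a_i]$. Let $s$ be the first time in the grid $\{0,t/m,\dots,(m-1)t/m\}$ at which $a_i-x_i(s)\le\delta^2\ell$. The row receives the *tag* $(s,w)$, where $w=[a_i]-[x_i(s)]$. If there is no such time, it receives the tag $*$.

For large $t$ we have $0\le w\le W:=\lceil\delta n\rceil+1$. The limiting probability $\epsilon_m$ of the tag $*$ tends to zero as $m\to\infty$, because the limiting path spends an interval of time within $\delta^2$ of its supremum.

Columns are treated in mirror fashion. Column $j$ has level $[b_j]$. Its tag uses the condition $x_j(s)-b_j\le\delta^2\ell$, with $w=[x_j(s)]-[b_j]$.

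Order the rows by increasing level and the columns by decreasing level. Within a level, use one fixed order of the tags.

**Pivots.** Apply Lemma S1 to $\mathcal Y=\{(i,j):[a_i]<[b_j]\}$. The rows of level at most $0$ contain exactly $R(0,0)$ pivots. Call a row or column with level in $\{1,\dots,n\}$ *spare* if it contains no pivot.

Consider the rows with level $k$ and a given tag. By property 3, their number of pivots is a difference of two ranks. Both use the columns with $b_j>kv$. One uses the rows up to and including this group, and the other stops just before it.

These are restrictions of the confined block at the cut $kv$. The restrictions are finitely many inequalities on $\sup\xi$ and on the positions at grid times. They have $\mu$-null boundaries, and the rounding of $v$ affects only $o(\ell)$ worldlines on average.

By Lemmas 1(a) and 2, the number of spare rows with level $k$ and tag $(s,w)$ is therefore $f_{s,w}\ell+o(\ell)$ in $L^1$, for some constant $f_{s,w}$. Translation by $v$ shows that $f_{s,w}$ does not depend on $k$. Reflection shows that the spare columns with this tag have the same constant.

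**Blocks.** Take a grid time $s$ and a cell $c$ with $W<c\le n-W$. Let $\mathcal R_{s,c}$ be the set of spare rows whose tag has time $s$ and which lie in cell $c$ at that time. Define $\mathcal C_{s,c}$ in the same way for columns. The levels in these two sets are $c+w$ and $c-w$, so both sets have size
$$\ell\sum_wf_{s,w}+o(\ell)\qquad\text{in }L^1.\tag{S4}$$
The blocks $\mathcal R_{s,c}\times\mathcal C_{s,c}$ lie outside $\mathcal Y$. They share no row or column with each other or with the pivots.

A spare row outside all blocks either has the tag $*$, or has its level in $[1,2W]$ or in $(n-W,n]$. By the counting rule, the mean number of such rows is at most $\epsilon_mu+3Wv+o(\ell)$.

Next, remove from the sets $\mathcal R_{s,c}$ every worldline that is also a column of the matrix. Such a worldline stays in $[1,u]$, so the mean number removed is at most $u\,\mathbb P(M<u)$. After this removal, each bit $G_{ij}$ in a block occurs at only one position of the matrix.

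Now condition on the gate locations, the swap bits and all entries outside the blocks. The blocks are determined by the worldlines and the entries in $\mathcal Y$. Hence every block entry whose two worldlines share a gate is still an independent fair bit.

The number of other entries in a block is at most $Y_{s,c}$, the number of ordered pairs of distinct worldlines that lie in cell $c$ at time $s$ and share no gate during $(s,s+t/m]$. The cell holds exactly $v$ worldlines. Lemma 1(c) and the Markov property give $\mathbb EY_{s,c}\le\chi v^2$ for large $t$, where $\chi\to0$ as $n\to\infty$ at fixed $m$ and $\delta$.

**Counting.** On average there are $u$ rows with levels $1,\dots,n$. Each is either a pivot row or spare. Apply Lemma S2 to the pivot submatrix and the at most $mn$ blocks, and use (S4). This gives
$$\frac{g(u)-g(0)}{u}\ge1-\epsilon_m-3\delta-\frac6n-\mathbb P(M<\delta\ell)-m\sqrt\chi-o(1).$$
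By convexity, the same lower bound holds for $[g(2y)-g(0)]/(2y)$. Let $t\to\infty$, then $n\to\infty$, then $m\to\infty$, and finally $\delta\to0$. The probability term vanishes because $\sup\xi>0$ almost surely for the process started at $0$. ∎

### E. The regime $1<\alpha\le2$: proof of Theorem 2

In this section put $\ell=t^{1/z}$ and $\Lambda=\ell\sqrt{\ln(L/\ell)}$. Then
$$t\Lambda^{-z}\to0,\qquad \Lambda/L\to0,\qquad \Lambda=o(t\Phi).$$
Call a gate *crossing* if it straddles the cut. Call it *far* if, in addition, both endpoints are more than $\Lambda$ from the cut. Summing $p$ shows that far gates occur at rate $(1+o(1))\Phi$. This remains true if the endpoints must be more than $4\Lambda$ from both the cut and the ends of the chain.

Consider a worldline that starts more than $2\Lambda$ from the ends. It moves by more than $\Lambda$ within time $t$ with probability at most $Ct\Lambda^{-z}$. Indeed, this bounds the probability of a jump longer than $\Lambda$. The shorter jumps, stopped when the displacement exceeds $\Lambda$, form a martingale of variance at most $Ct\Lambda^{2-z}$, and Doob's inequality applies.

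**Upper bound.** Let $N_\Lambda$ count the worldlines that ever come within $\Lambda$ of the cut. By the strong Markov property, each of them is within $2\Lambda$ of the cut at $s=t$ with probability at least $1/2$. Since each site holds one worldline, $\mathbb EN_\Lambda=O(\Lambda)$.

Delete these worldlines from Eq. (2), along with those that take part in a far swap. All remaining nonzero entries come from far CZ gates without a swap. Let $n_{\rm sw}$ and $n_{\rm cz}$ be the numbers of far gates of these two kinds. Then
$$S\le N_\Lambda+2n_{\rm sw}+n_{\rm cz}.\tag{S5}$$
The last two variables are Poisson, with means asymptotic to $t\Phi/2$ and $t\Phi/4$. The right side of (S5), divided by $t\Phi$, thus tends to $5/4$ in $L^1$. It remains to match its mean.

**Lower bound.** Fix $k$ and $\epsilon>0$. On $\mathbb Z$, a worldline eventually shares gates with $k$ distinct others. Indeed, until it has done so, one of the $k$ sites to its right holds a new partner, so new partners arrive at rate at least $p(k)$.

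We can therefore choose $T$ and $H$ with the following property. With probability above $1-\epsilon$, a worldline meets within time $T$ at least $k$ others that started within distance $H$ of it. This event involves finitely many worldlines for a fixed time. The estimate thus also holds in the finite chain, far from its ends.

Consider the crossing gates at times $s\le t-T$ whose endpoints are more than $4\Lambda$ from the cut and from the ends. Their mean number is $(1+o(1))t\Phi$. The *patch* of such a gate consists of the worldlines within distance $H$ of its endpoints when it acts. Call the gate *isolated* if no worldline in its patch is within distance $H$ of an endpoint of another crossing gate at the moment that gate acts.

Given one gate, the others form the original Poisson process (the Mecke formula). Follow the patch in both time directions. With probability $1-O(Ht\Lambda^{-z})$, all its worldlines stay more than $2\Lambda$ from the cut. At such positions, crossing gates with an endpoint within distance $H$ occur at rate $O(H\Lambda^{-z})$. The gate is therefore isolated with probability $1-O(H^2t\Lambda^{-z})\to1$.

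Patches of isolated gates are disjoint, and their worldlines take part in no other crossing gate. The isolated non-swapping CZ gates thus give an identity submatrix in Eq. (2). Its mean size is $(1+o(1))t\Phi/4$.

Now take an isolated swap. One of its worldlines is a row of Eq. (2) that moves to the right side at time $s$. Except with probability $\epsilon+o(1)$, it then meets $k$ worldlines of the patch that stay on the right throughout. This gives a $1\times k$ block. The other swapped worldline gives a $k\times1$ block in the same way.

All these blocks are disjoint in rows and columns from each other and from the identity submatrix. Their entries involve non-crossing gates. They are therefore independent fair bits, given the gate locations, the swap bits and the CZ bits of the crossing gates. Lemma S2 yields
$$\liminf\frac{\mathbb ES}{t\Phi}\ge\frac14+(1-\epsilon)(1-2^{-k}).$$
Let $k\to\infty$ and $\epsilon\to0$. Together with (S5), this proves convergence in $L^1$. ∎

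### F. Brickwork circuits and polarized sites: proof of Eq. (7)

In a brickwork circuit, the center of the gate that contains a worldline moves by $\pm1$ in each layer. Thus $D=1$ and $\ell=\sqrt t$, and Lemma 1(b) holds with $z=2$.

Two worldlines move independently except at common gates. Half the distance between their gate centers is a lazy walk reflected at $0$. This gives Lemma 1(c), and shows that they share $O(\sqrt t)$ gates on average.

At each common gate, replace the step of the second worldline by an independent one. The resulting walks are independent, and the discrepancy is a martingale of variance $O(\sqrt t)=o(\ell^2)$. Lemma 1(a) follows as before. Lemma 2 holds with constant $0$, since no entries survive the truncation.

The circuit is invariant under shifts by two sites and under $x\mapsto1-x$. Section D therefore applies with $v$ and $y$ even and with grid times rounded to whole time steps. The function $g$ is convex on the even integers, and the counting rule holds for pairs of consecutive sites. These changes alter the mean counts by $O(1)$ and give $S/\sqrt t\to4/\sqrt\pi$.

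Finally, a worldline prepared in $|{\uparrow}\rangle$ stays unentangled, and CZ gates involving it act trivially. Its row and column are simply deleted from $G$. Independent deletion multiplies $\mu$ and the counting rule by $\nu$, and preserves the symmetries used above. Lemma 3 becomes $g(2y)\ge g(0)+2\nu y-o(\ell)$, while $\mathbb EN=2\nu\,\mathbb EM+O(1)$. The proof of Theorem 1 then gives Eq. (7). ∎
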